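\documentclass[10pt,a4paper,oneside]{amsproc}

\usepackage{amsfonts, amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{{\mathbb F}_q}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\X{{\mathcal X}}
\def\OO{{\mathcal O}}
\def\T{{\mathcal T}}
\def\Q{{\mathcal Q}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rational points on nonsingular hypersurfaces]{Maximum number of $\Fq$-rational points on nonsingular hypersurfaces: beyond the Homma--Kim bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the maximum number of $\Fq$-rational points on a nonsingular hypersurface of degree $(q-1)/(s-1)$ in $\PP^m$, for every $m\ge 3$ and every proper subfield $\FF_s\subset\Fq$ with $s\ge 4$. We also find the maximum for threefolds of degree $q-1$ when $q\ge 25$. For degrees $d$ close to $q$, we show that at least about $\frac{m+1}{2}(q+1-d)q^{m-1}$ rational points lie outside a nonsingular hypersurface, and that the factor $\frac{m+1}{2}$ is best possible. For threefolds and $q\ge 13$, these results improve the bound conjectured by Homma and Kim and proved by Datta in every degree $3\le d\le q$ other than $\sqrt q+1$.
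\end{abstract}

\maketitle

\section{Introduction}
Let $\Fq$ be a finite field of characteristic $p$, and write $\theta_q(j)=1+q+\dots+q^j$. For $m\ge 2$ and $2\le d\le q$, let $M_q(d,m)$ be the largest value of $|\X(\Fq)|$ as $\X$ runs over the nonsingular hypersurfaces of degree $d$ in $\PP^m$ defined over $\Fq$.

\begin{question}\label{ques}
What is the value of $M_q(d,m)$?
\end{question}

For odd $m$, Homma and Kim \cite{HK} proved that $M_q(d,m)\le\theta_q(\frac{m-1}{2})\big((d-1)q^{(m-1)/2}+1\big)$. For even $m\ge 4$, they conjectured that $M_q(d,m)\le\theta_q(\frac m2-1)\big((d-1)q^{m/2}+1\big)$. Datta \cite{Da} proved the case of threefolds,
\begin{equation}\label{datta}
M_q(d,4)\le \mathscr B(d):=(d-1)q^3+(d-1)q^2+q+1,
\end{equation}
for $(d,q)\ne(4,4)$. Tironi \cite{Ti} then proved the conjecture for all even $m\ge4$ and all $d\le q$. Quadrics and Hermitian varieties attain these bounds, which answers Question \ref{ques} for $d=2$ and $d=\sqrt q+1$.

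More is known in low dimension. A nonsingular plane curve either has at most $d(d+q-1)/2$ rational points, by St\"ohr and Voloch \cite{SV}, or is Frobenius nonclassical and has exactly $d(q-d+2)$, by Hefez and Voloch \cite{HV}. For surfaces over prime fields, Voloch \cite{V} and Aubry and Voloch \cite{AV} obtained bounds of St\"ohr--Voloch type.

In this article we improve \eqref{datta}, and we answer Question \ref{ques} in new families of degrees. The methods work in arbitrary dimension. For threefolds they give the following, where
$$\mathscr H(d,4)=dq^3-d(d-2)q^2+\big(1+(d-1)^3\big)q+1-(d-1)^4 .$$
\begin{enumerate}
\item[(i)] A nonsingular threefold of degree $d$ has either exactly $\mathscr H(d,4)$ rational points or at most $\frac12d(d+q-1)(q^2+q+1)$. If $d\le q/3+1$, then $M_q(d,4)\le\mathscr H(d,4)$. Equality holds for $d=(q-1)/(s-1)$ whenever $\FF_s$ is a proper subfield of $\Fq$ with $s\ge4$ (Theorem \ref{main1}).
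\item[(ii)] If $d\ge3$ and $k=\min\{\lceil\frac52(q+1-d)\rceil,\lfloor q/4\rfloor\}$, then
$$M_q(d,4)\le\theta_q(4)-\frac{k(2q-d-k)}{q-1}\,q^3$$
(Theorem \ref{main2}). For $q-d=o(q)$, the number of points shown to lie outside the threefold is asymptotically at least $5/2$ times the number given by \eqref{datta}. The constant $5/2$ is optimal (Proposition \ref{sharp}).
\item[(iii)] If $q\ge25$, then $M_q(q-1,4)=(q-1)^4+\nu q(q-1)$, where $\nu=4$ if $p=3$ and $\nu=3$ otherwise. Moreover, $M_q(q,4)=q^4-3q^3+O(q^2)$ (Theorem \ref{main3}).
\end{enumerate}

Statement (i) comes from a Chern class version of the arguments of \cite{SV} and \cite{HV}. For (ii) and (iii) we study the rational points \emph{outside} $\X$. If there are few of them, they lie on a hypersurface of small degree, while the nonsingularity of $\X$ bounds that degree from below.

Section \ref{sec:prel} collects the results that we quote. Section \ref{sec:out} deals with the points outside a hypersurface. Section \ref{sec:main} contains the main theorems, a comparison with \eqref{datta}, and what remains open.

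\section{Preliminaries}\label{sec:prel}
Varieties are considered over $\bar\FF_q$, and hypersurfaces are defined over $\Fq$. We assume throughout that $m\ge3$, and we put
$$c=q+1-d .$$
For a form $F\in\Fq[x_0,\dots,x_m]$ we write $F_i=\partial F/\partial x_i$. For a polynomial $f$ over $\Fq$ in $n$ variables, we put $\supp f=\{a\in\Fq^n\mid f(a)\ne0\}$ and $\wt f=|\supp f|$.

We need two standard estimates for polynomials. The first follows from the formula for the minimum distance of generalized Reed--Muller codes. The second is the Schwartz--Zippel lemma with multiplicities.

\begin{theorem}\label{poly}
Let $f$ be a nonzero polynomial over $\Fq$ in $n$ variables.
\begin{enumerate}
\item[(a)] \cite{KLP} If $n\ge2$, $\deg f\le2q-2$ and $\wt f>0$, then $\wt f\ge(2q-1-\deg f)q^{n-2}$.
\item[(b)] \cite{DKSS} The orders of vanishing of $f$ at the points of $\Fq^n$ add up to at most $q^{n-1}\deg f$.
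\end{enumerate}
\end{theorem}

\begin{theorem}[Homma--Kim \cite{ELE}]\label{elementary}
A hypersurface of degree $e$ in $\PP^m$ without $\Fq$-linear components has at most $(e-1)q^{m-1}+eq^{m-2}+\theta_q(m-3)$ rational points.
\end{theorem}

From intersection theory we use the following facts \cite[Proposition 14.1, Example 12.1.7]{Fu}.

\begin{theorem}\label{chern}
Let $\mathcal E$ be a vector bundle on a nonsingular projective variety of dimension $r$.
\begin{enumerate}
\item[(a)] If $\mathcal E$ has rank $r$ and a section whose zero scheme is finite, then that scheme has length $\deg c_r(\mathcal E)$.
\item[(b)] If $\mathcal E$ is globally generated and $D$ is an effective divisor, then $c_{r-1}(\mathcal E)\cdot D\ge0$.
\end{enumerate}
\end{theorem}

The next lemma is classical when $p\nmid d$. We include a proof that covers all degrees.

\begin{lemma}\label{jac}
If $\X=V(F)\subset\PP^m$ is nonsingular of degree $d\ge3$, then the ideal $(F,F_0,\dots,F_m)$ contains every form of degree greater than $(m+1)(d-2)$.
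\end{lemma}

\begin{proof}
We may work over $\bar\FF_q$. The $F_i$ have no common zero on $\X$, which has dimension $m-1$. After a general linear change of coordinates, the forms $F,F_1,\dots,F_m$ therefore have no common zero in $\PP^m$, and they form a regular sequence. The quotient $B$ by this sequence is an Artinian Gorenstein ring. Its socle is its top graded piece, of degree $(m+1)(d-2)+1$. Every nonzero ideal of $B$ contains the socle, so it suffices to show that $F_0\ne0$ in $B$.

Otherwise $F_0=\sum_{i\ge1}\lambda_iF_i$ with constants $\lambda_i$, and Euler's formula gives $d\cdot F=\sum_{i\ge1}(x_i+\lambda_ix_0)F_i$. By regularity, $x_1+\lambda_1x_0\in(F,F_2,\dots,F_m)$. This is impossible since $d\ge3$.
\end{proof}

\section{The rational points outside a hypersurface}\label{sec:out}
The following theorem is the main tool for degrees close to $q$. It does not involve nonsingularity. The first step of the proof counts the zeros of a determinant with multiplicity, in the spirit of the resultant method of Sz\H{o}nyi and Weiner (see \cite{SW}).

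\begin{theorem}\label{support}
Let $f$ be a polynomial over $\Fq$ in $n\ge2$ variables, of degree at most $d\le q$. Let $k$ be an integer with $1\le k\le q/4$. If
$$\wt f<k(2q-d-k)q^{n-2},$$
then some nonzero polynomial over $\Fq$ of degree less than $k$ vanishes on $\supp f$.
\end{theorem}

\begin{proof}
Put $A=q+c-k$, so that $A-1=2q-d-k$ and $A>3q/4$. The \emph{weight} of an affine line in $\Fq^n$ is the number of points of $\supp f$ on it. We call a line \emph{heavy} if its weight is at least $A$.

Given a direction $v\in\PP^{n-1}(\Fq)$, choose linear coordinates $(x,y)$, with $x=(x_1,\dots,x_{n-1})$, in which the lines of direction $v$ are the lines $x=a$ for $a\in\Fq^{n-1}$. Let $w(a)$ be the weight of the line $x=a$. Put $K=\Fq(x)$, and define a $K$-linear map
$$\Lambda\colon K[y]\to K,\qquad\Lambda(h)=\sum_{b\in\Fq}f(x,b)h(x,b).$$
Since $\sum_b b^j=0$ for $0\le j<q-1$, the polynomial $\Lambda(h)$ satisfies
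\begin{equation}\label{deg}
\deg\Lambda(h)\le\deg h+d-(q-1)=\deg h+2-c\qquad\text{for }h\in\Fq[x,y].
\end{equation}
Let $\Delta_r=\det\big(\Lambda(y^{i+j})\big)_{0\le i,j<r}\in\Fq[x]$, with $\Delta_0=1$.

\smallskip
\emph{Step 1: $\Delta_r=0$ for $k\le r\le A-1$.} By \eqref{deg}, we have $\deg\Delta_r\le r(r+1-c)$. At $x=a$ the matrix defining $\Delta_r$ is a sum of $w(a)$ matrices of rank one, so $\Delta_r$ vanishes there to order at least $r-w(a)$. If $\Delta_r\ne0$, then Theorem \ref{poly}(b) gives $rq^{n-1}-\wt f\le r(r+1-c)q^{n-2}$, that is,
$$\wt f\ge r(2q-d-r)q^{n-2}.$$
For $k\le r\le2q-d-k$ this contradicts the hypothesis.

\smallskip
\emph{Step 2: A polynomial $g_v$ attached to $v$.} Let $e$ be the largest integer with $0\le e<k$ and $\Delta_e\ne0$. There is a monic $\gamma\in K[y]$ of degree $e$ such that $\Lambda(\gamma y^j)=0$ for $0\le j<e$. We claim that
\begin{equation}\label{rec}
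\Lambda(\gamma y^j)=0\qquad\text{for }0\le j\le A-2.
\end{equation}
Suppose that $j$ is the first index for which this fails. Compute $\Delta_{j+1}$ using the basis $1,\dots,y^{e-1},\gamma,\gamma y,\dots,\gamma y^{j-e}$ for the rows and $1,\dots,y^j$ for the columns. The matrix is block triangular, and its second diagonal block vanishes above the antidiagonal. Hence $\Delta_{j+1}=\pm\Delta_e\Lambda(\gamma y^j)^{j+1-e}\ne0$. As $e<j+1\le A-1$, this contradicts Step 1 or the choice of $e$.

Let $g_v\in\Fq[x][y]$ be a primitive polynomial that is a $K$-multiple of $\gamma$. By \eqref{rec}, we have $\sum_b f(a,b)g_v(a,b)b^j=0$ for all $a$ and all $0\le j\le A-2$. Vandermonde matrices are invertible, so
\begin{equation}\label{light}
g_vf\text{ vanishes at all points of every line of direction $v$ that is not heavy.}
\end{equation}

\smallskip
\emph{Step 3: $\deg g_v\le\frac32(k-1)$.} We may assume that $e\ge1$. Put $L=A-e$, let $z$ be a new variable, extend $\Lambda$ linearly over $K[z]$, and consider
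$$\Phi=\det\Big(\Lambda\big((z-y)^Ly^{i+j}\big)\Big)_{0\le i,j<e}\in\Fq[x,z].$$
Write $(z-y)^Ly^j=\gamma Q_j+R_j$ with $\deg_yR_j<e$. For $i,j<e$ we have $\deg_y(y^iQ_j)\le A-2$, so the $(i,j)$ entry equals $\Lambda(y^iR_j)$ by \eqref{rec}. Thus $\Phi$ is $\Delta_e$ times the determinant of multiplication by $(z-y)^L$ on $K[z][y]/(\gamma)$. In other words,
$$\Phi=\Delta_e\,\gamma(z)^L\ne0.$$
By Gauss's lemma, $g_v(x,z)^L$ divides $\Phi$ in $\Fq[x,z]$. By \eqref{deg}, we have $\deg\Phi\le e(e+L+1-c)=e(q+1-k)$. Since $L\ge q+2-2k$ and $4k\le q$, it follows that
$$\deg g_v\le(k-1)\frac{q+1-k}{q+2-2k}\le\frac32(k-1).$$

\smallskip
\emph{Step 4: Some $g_v$ vanishes on $\supp f$.} Let $w$ be the weight of a uniformly random affine line. Its mean is $\omega=q^{1-n}\wt f<A/4$. The mean of $w(w-1)$ is
$$q(q-1)\frac{\wt f\,(\wt f-1)}{q^n(q^n-1)}\le\omega^2,$$
so the variance of $w$ is at most $\omega$. By Chebyshev's inequality, the proportion of heavy lines is at most
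$$\frac{\omega}{(A-\omega)^2}\le\frac4{9A}<\frac{16}{27q}.$$
Hence some direction $v$ has fewer than $\frac{16}{27}q^{n-2}$ heavy lines, and \eqref{light} gives $\wt(g_vf)<\frac{16}{27}q^{n-1}$. On the other hand, $\deg(g_vf)\le\frac{11}8q-\frac32$ by Step 3. By Theorem \ref{poly}(a), the number $\wt(g_vf)$ is either zero or greater than $\frac58q^{n-1}$. As $\frac{16}{27}<\frac58$, it is zero.

\smallskip
\emph{Step 5: Lowering the degree.} Let $g$ be the polynomial found in Step 4. Since $\deg g<q$, there is a direction $u$ at which the leading form of $g$ does not vanish. From now on, $x,y,\Lambda,e$ and $\gamma$ refer to $u$. Every line of direction $u$ contains at most $\deg g<A$ zeros of $g$, so it is not heavy. By \eqref{light}, the polynomial $g_u$ vanishes on $\supp f$.

For $j<e$, the polynomial $\Lambda(gy^j)$ vanishes on $\Fq^{n-1}$. By \eqref{deg} its degree is at most $\frac52(k-1)<q$, so it is zero. Write $g=\gamma Q+R$ with $\deg_yR<e$. For $j<e$ we have $\deg_y(Qy^j)\le\deg g-1\le A-2$, so \eqref{rec} gives $\Lambda(Ry^j)=0$. Since $\Delta_e\ne0$, we get $R=0$. By Gauss's lemma, $g_u$ divides $g$. Therefore the leading form of $g_u$ does not vanish at $u$, and $\deg g_u=\deg_yg_u=e<k$.
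\end{proof}

For a hypersurface $\X\subset\PP^m$ of degree $d\le q$, put
$$U(\X)=\PP^m(\Fq)\setminus\X(\Fq).$$
Let $e(\X)$ be the least degree of a nonzero form over $\Fq$ that vanishes on $U(\X)$. No nonzero form of degree at most $q$ vanishes on all of $\PP^m(\Fq)$, so $U(\X)\ne\emptyset$ and $e(\X)\ge1$.

\begin{corollary}\label{proj}
Let $\X\subset\PP^m$ be a hypersurface of degree $d\le q$, and let $e=e(\X)$.
\begin{enumerate}
\item[(a)] For every integer $k$ with $0\le k\le\min\{e,q/4\}$, we have $|U(\X)|\ge\dfrac{k(2q-d-k)}{q-1}\,q^{m-1}$.
\item[(b)] If $e\le q/4$ and $e(e+1-c)\le q-1$, then every nonzero form $g$ over $\Fq$ of degree $e$ that vanishes on $U(\X)$ is a product of linear forms over $\Fq$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\X=V(F)$, so that $\wt F=(q-1)|U(\X)|$. If the inequality fails, then Theorem \ref{support} with $n=m+1$ gives a nonzero polynomial of degree less than $k$ that vanishes on $\supp F$. This set is stable under multiplication by $\Fq^*$, and $k\le q-1$. Hence every homogeneous component of the polynomial vanishes on it, and $e<k$.

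(b) By (a), we have $|U(\X)|\ge\big(e-\frac{e(e-c)}{q-1}\big)q^{m-1}$. Suppose that $g$ does not split. Apply Theorem \ref{elementary} to the product of its nonlinear irreducible factors, and count $\theta_q(m-1)$ points for each linear factor. This gives
$$|U(\X)|\le(e-1)q^{m-1}+e\,\theta_q(m-2)<\Big(e-1+\frac e{q-1}\Big)q^{m-1}.$$
Together the two estimates give $e(e+1-c)>q-1$, a contradiction.
\end{proof}

We now use nonsingularity. The device of differentiating a relation modulo $q$-th powers of the variables, and then using the Jacobian ideal, is taken from work on $F$-pure thresholds; see Bhatt and Singh \cite[Section 3]{BS}.

\begin{lemma}\label{smooth}
Let $\X=V(F)\subset\PP^m$ be nonsingular of degree $d$, with $3\le d\le q$. Let $g$ be a nonzero form over $\Fq$ of degree $e<q/2$ that vanishes on $U(\X)$.
\begin{enumerate}
\item[(a)] We have $2e\ge(m+1)c$.
\item[(b)] If $g$ is a product of linear forms, then these forms have no common zero on $\X$. If moreover $d<q$, they have no common zero in $\PP^m$.
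\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak n=(x_0^q,\dots,x_m^q)$. The form $gF$ vanishes on $\Fq^{m+1}$, so its reduction modulo the $x_i^q-x_i$ is zero. This reduction fixes the monomials outside $\mathfrak n$ and lowers the degree of the others. Hence $gF\in\mathfrak n$. The ideal $\mathfrak n$ is stable under partial differentiation, so
\begin{equation}\label{square}
g^2F_i=g\frac{\partial(gF)}{\partial x_i}-\frac{\partial g}{\partial x_i}\,gF\in\mathfrak n\qquad(0\le i\le m).
\end{equation}

(a) Let $\prod x_i^{\alpha_i}$ be a monomial occurring in $g^2$. Then $\alpha_i\le2e<q$ for all $i$. The monomial $h=\prod x_i^{q-1-\alpha_i}$ satisfies $g^2h\notin\mathfrak n$, and so $h\notin(F,F_0,\dots,F_m)$. Lemma \ref{jac} gives $(m+1)(q-1)-2e\le(m+1)(d-2)$, as required.

(b) Let $P$ be a common zero of the linear forms. Linear changes of coordinates over $\bar\FF_q$ preserve $\mathfrak n$, so we may assume that $P=[1:0:\dots:0]$. Then $g$ does not involve $x_0$. The coefficient of $x_0^{d-1}$ in $g^2F_i$ is $F_i(P)g^2$, and no monomial of $x_0^{d-1}g^2$ lies in $\mathfrak n$. By \eqref{square}, all the $F_i(P)$ vanish, so $P\notin\X$. If $d<q$, the coefficient of $x_0^d$ in $gF$ shows in the same way that $F(P)=0$, a contradiction.
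\end{proof}

\section{Main results}\label{sec:main}
Following \cite{ADL}, we call $\X=V(F)$ \emph{Frobenius nonclassical} if $F$ divides $\sum_ix_i^qF_i$. Put
$$\mathscr H(d,m)=\sum_{i=0}^{m-1}\big(1-(1-d)^{m-i}\big)q^i=\theta_q(m)-\frac{q^{m+1}-(1-d)^{m+1}}{q+d-1}$$
and
$$\mathscr V(d,m)=\tfrac12d(d+q-1)\,\theta_q(m-2).$$
For $m=2$ these would be the numbers of Hefez--Voloch and of St\"ohr--Voloch, respectively.

\begin{theorem}\label{main1}
Let $\X\subset\PP^m$ be a nonsingular hypersurface of degree $d\ge2$ defined over $\Fq$.
\begin{enumerate}
\item[(a)] If $\X$ is Frobenius nonclassical, then $|\X(\Fq)|=\mathscr H(d,m)$. Otherwise $|\X(\Fq)|\le\mathscr V(d,m)$.
\item[(b)] If $d\le q/3+1$, then $|\X(\Fq)|\le\mathscr H(d,m)$, with equality if and only if $\X$ is Frobenius nonclassical.
\item[(c)] If $\FF_s$ is a proper subfield of $\Fq$ with $s\ge4$ and $d=(q-1)/(s-1)$, then $M_q(d,m)=\mathscr H(d,m)$.
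\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $\X=V(F)$, $G=\sum x_i^qF_i$ and $N=|\X(\Fq)|$. Let $\T$ and $\T_\X$ be the tangent bundles of $\PP^m$ and $\X$, and let $H$ be the hyperplane class. Through the Euler sequence, $\sum x_i^q\,\partial/\partial x_i$ defines a section $\xi$ of $\T(q-1)$. On the chart $x_0=1$ it equals $\sum_{i\ge1}(x_i^q-x_i)\,\partial/\partial x_i$, and similarly on the other charts. The zero scheme of $\xi|_\X$ is therefore the reduced scheme $\X(\Fq)$. In the exact sequence
$$0\to\T_\X(q-1)\to\T(q-1)|_\X\to\OO_\X(d+q-1)\to0,$$
the section $\xi|_\X$ maps to $G|_\X$.

Suppose that $G|_\X=0$. Then $\xi|_\X$ is a section of $\T_\X(q-1)$, and $N=\deg c_{m-1}(\T_\X(q-1))$ by Theorem \ref{chern}(a). The total Chern class of $\T_\X(-1)$ is
$$\frac1{(1-H)(1+(d-1)H)}=\sum_{j\ge0}\frac{1-(1-d)^{j+1}}d\,H^j,$$
and $H^{m-1}$ has degree $d$. Hence
$$N=\deg\sum_{i=0}^{m-1}(qH)^i\,c_{m-1-i}(\T_\X(-1))=\mathscr H(d,m).$$

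Suppose next that $G|_\X\ne0$, and let $P\in\X(\Fq)$. We claim that $G|_\X$ vanishes to order at least two at $P$. The construction of $G$ is compatible with linear changes of coordinates over $\Fq$, so we may take $P=[1:0:\dots:0]$. Put $f=F(1,x_1,\dots,x_m)$. Near $P$, the section $G|_\X$ is the restriction of $f+\sum_{i\ge1}(x_i^q-x_i)\,\partial f/\partial x_i$. This polynomial has no terms of degree less than two, which proves the claim.

Let $\pi\colon\widetilde\X\to\X$ be the blow-up of $\X(\Fq)$, with exceptional divisor $E$. By the claim, the class $D=(d+q-1)H-2E$ is effective. The zero scheme of $\pi^*\xi$ is $E$, so $\pi^*\xi$ defines a subbundle $\OO(E-qH)\subset\pi^*\T(-1)$. The quotient bundle $\Q$ is globally generated, because $\T(-1)$ is. Its total Chern class is $(1-H)^{-1}(1-qH+E)^{-1}$. Since $H\cdot E=0$, we obtain
$$c_{m-2}(\Q)=\theta_q(m-2)H^{m-2}+(-E)^{m-2}.$$
Finally $(-E)^{m-1}=-N$, and Theorem \ref{chern}(b) gives
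$$0\le c_{m-2}(\Q)\cdot D=d(d+q-1)\theta_q(m-2)-2N.$$

(b) For $j\ge-1$, put $h_j=\big(q^{j+1}-(1-d)^{j+1}\big)/(q+d-1)\ge0$. Then $\mathscr H(d,m)=d\sum_{j=0}^{m-1}h_j$, and $h_j=cq^{j-1}+(d-1)^2h_{j-2}\ge cq^{j-1}$ for $j\ge1$. Hence $\mathscr H(d,m)>dc\,\theta_q(m-2)$. The hypothesis on $d$ says that $2c\ge d+q-1$. So $\mathscr H(d,m)>\mathscr V(d,m)$, and (b) follows from (a).

(c) Here $2\le d\le(q-1)/3$ and $d\equiv1\pmod p$. The form $F=\sum x_i^d$ therefore defines a nonsingular hypersurface. As observed in \cite{ADL}, it is Frobenius nonclassical, since $q+d-1=ds$ gives $\sum x_i^qF_i=F^s$. Now apply (b).
\end{proof}

When $q=s^2$, part (c) is the known Hermitian case. The smallest further case is $q=64$ and $s=4$, where $M_{64}(21,4)=4222785$, while $\mathscr B(21)=5324865$.

We turn to degrees close to $q$.

\begin{theorem}\label{main2}
Let $3\le d\le q$ and $k=\min\big\{\lceil\frac{m+1}2(q+1-d)\rceil,\lfloor\frac q4\rfloor\big\}$. Then
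$$M_q(d,m)\le\theta_q(m)-\frac{k(2q-d-k)}{q-1}\,q^{m-1}.$$
\end{theorem}

\begin{proof}
Let $\X$ be nonsingular of degree $d$. If $e(\X)<k$, then $e(\X)<q/2$ and $2e(\X)<(m+1)c$, contrary to Lemma \ref{smooth}(a). Thus $e(\X)\ge k$, and Corollary \ref{proj}(a) applies.
\end{proof}

The next proposition shows that the factor $\frac{m+1}2$ cannot be increased for any $m$. The ternary form in its proof defines a curve constructed by Rodr\'iguez Villegas, Voloch and Zagier \cite{RVZ}. We verify the properties that we need.

\begin{proposition}\label{sharp}
Let $3\le d\le q$ and $p\nmid d$. If $m$ is even, assume also that $d=q-1-2t$, where $t$ is a positive divisor of $q-1$ and $p\nmid t+1$. Then
$$M_q(d,m)\ge\theta_q(m)-\tfrac{m+1}2(q+1-d)\,\theta_q(m-1).$$
Consequently, if $m$ is fixed and $q\to\infty$ along such pairs $(q,d)$ with $q-d=o(q)$, then
$$\theta_q(m)-M_q(d,m)\sim\tfrac{m+1}2(q+1-d)\,q^{m-1}.$$
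\end{proposition}

\begin{proof}
Call a form of degree $d$ over $\Fq$ in $n$ variables \emph{good} if its partial derivatives have no nontrivial common zero and its support is covered by $nc/2$ hyperplanes of $\Fq^n$ through the origin. A sum of good forms in disjoint sets of variables is good. A good form in $m+1$ variables proves the first assertion, and the second then follows from Theorem \ref{main2}.

Since $p\nmid d$, a binary form with $d$ distinct zeros in $\PP^1(\Fq)$ is good. This settles the case of odd $m$. For even $m$ it remains to find a good ternary form.

Put $r=(q-1)/t$, so that $d=t(r-2)$. The hypotheses imply that $p\nmid2r(r-1)$. Let $h(y_0,y_1,y_2)$ be the sum of all monomials of degree $r-2$, and put $C=h(x_0^t,x_1^t,x_2^t)$. The form $h$ is the second divided difference of $z^r$. Thus division by $\Pi(z)=\prod_i(z-y_i)$ gives
\begin{equation}\label{div}
z^r=\Pi(z)Q(z)+hz^2+az+b.
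\end{equation}
If the $y_i$ are distinct $r$-th roots of unity, then the remainder is $1$, so $h=0$. Hence $\supp C$ is covered by the planes $x_i=0$ and $x_i=\zeta x_j$, where $i<j$ and $\zeta^t=1$. There are $3t+3=3c/2$ such planes.

Since $p\nmid d$, it remains to show that the curve $V(C)$ is nonsingular. We begin with $V(h)$. Differentiating \eqref{div} with respect to $y_i$ and reducing modulo $\Pi$, we find that $\partial h/\partial y_i=Q(y_i)$. At a singular point of $V(h)$, each $y_i$ is therefore a multiple root of $z^r-az-b=\Pi Q$. A multiple root $\eta$ satisfies $a=r\eta^{r-1}$ and $b=(1-r)\eta^r$, so there is at most one. Thus $y_0=y_1=y_2\ne0$. But then $h=\binom r2y_0^{r-2}\ne0$. So $V(h)$ is nonsingular.

Since $p\nmid t$, it follows that $V(C)$ is nonsingular where $x_0x_1x_2\ne0$. Finally, $C(x_0,x_1,0)$ divides $x_0^{t(r-1)}-x_1^{t(r-1)}$, and so it has only simple zeros. By symmetry, $V(C)$ is nonsingular along all three coordinate lines.
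\end{proof}

In the two highest degrees we can be more precise. Part (a) below is an analogue of the theorem of de Paula Ferreira and Speziali \cite{FS} on plane curves of degree $q-1$.

\begin{theorem}\label{main3}
Let $m\ge4$ and $q\ge(m+1)^2$.
\begin{enumerate}
\item[(a)] A nonsingular hypersurface of degree $q-1$ in $\PP^m$ has at least $(q-1)^m$ rational points if and only if it is projectively equivalent over $\Fq$ to $V\big(\sum a_ix_i^{q-1}\big)$, where $a_i\in\Fq^*$ and $\sum a_i=0$. For $q\ge25$ we have
$$M_q(q-1,4)=\begin{cases}(q-1)^4+4q(q-1)&\text{if }p=3,\\(q-1)^4+3q(q-1)&\text{if }p\ne3.\end{cases}$$
\item[(b)] We have $\ \theta_q(m)-m\,\theta_q(m-1)\le M_q(q,m)\le\theta_q(m)-\dfrac{m(q-m)}{q-1}\,q^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=m+1$. Since $n\ge5$ and $q\ge n^2$, we have $n+1\le q/4$.

(a) The diagonal hypersurfaces in the statement are nonsingular, and they contain the $(q-1)^m$ rational points with no zero coordinate. Conversely, let $\X=V(F)$ be nonsingular of degree $q-1$ with $|\X(\Fq)|\ge(q-1)^m$. Then
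$$(q-1)|U(\X)|<q^n-(q-1)^n=\sum_{i=0}^{n-1}q^{n-1-i}(q-1)^i\le n(q-1)q^{n-2}\le(n+1)(q-n)q^{n-2}.$$
To bound the sum, note that its first four terms add up to $(4q^3-6q^2+4q-1)q^{n-4}\le4(q-1)q^{n-2}$, and that each later term is at most $(q-1)q^{n-2}$.

Corollary \ref{proj}(a), with $k=n+1$, now shows that $e(\X)\le n$. Since $c=2$, Lemma \ref{smooth}(a) gives $e(\X)=n$. By Corollary \ref{proj}(b) and Lemma \ref{smooth}(b), the set $U(\X)$ is covered by $n$ hyperplanes over $\Fq$ with no common point. We take them as coordinate hyperplanes. Then $F$ vanishes on the group $(\Fq^*)^n$. The monomials of degree $q-1$ other than the $x_i^{q-1}$ give distinct nontrivial characters of this group. Hence $F=\sum a_ix_i^{q-1}$ with $\sum a_i=0$, and nonsingularity forces all $a_i\ne0$.

Now let $m=4$. A rational point whose nonzero coordinates are indexed by $I$ lies on $\X$ if and only if $\sum_{i\in I}a_i=0$. The nonempty proper subsets $I$ with this property are the pairs $\{i,j\}$ with $a_i+a_j=0$ and their complements. If there are $\nu$ such pairs, then
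$$|\X(\Fq)|=(q-1)^4+\nu\big((q-1)+(q-1)^2\big)=(q-1)^4+\nu q(q-1).$$
No two of these pairs are disjoint, since otherwise the fifth coefficient would vanish. So $\nu\le4$, and $\nu=4$ requires all four pairs to share an index. In that case the coefficients are $-a,a,a,a,a$ in some order, which is possible exactly when $p=3$. For $p\ge5$, the coefficients $(-1,1,1,1,-2)$ give $\nu=3$. For $p=2$, so do $(1,1,1,a,a+1)$ with $a\notin\FF_2$.

(b) Suppose that a nonsingular $\X$ of degree $q$ violates the upper bound. Then $e(\X)<m$ by Corollary \ref{proj}(a). By Corollary \ref{proj}(b), a product of fewer than $m$ linear forms vanishes on $U(\X)$. These forms vanish on a common line, and every line meets $\X$. This contradicts Lemma \ref{smooth}(b).

For the lower bound, take $F=\sum_{i=0}^{m-1}(x_i^q-x_ix_{i+1}^{q-1})$. It vanishes at every rational point with $x_1\cdots x_m\ne0$. We have $F_0=-x_1^{q-1}$ and $F_i=x_{i-1}x_i^{q-2}-x_{i+1}^{q-1}$ for $0<i<m$. The only common zero of these forms is $[1:0:\dots:0]$, where $F\ne0$. Hence $V(F)$ is nonsingular.
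\end{proof}

\begin{remark}
We compare these results with \eqref{datta}. Direct computation gives
\begin{align*}
\mathscr B(d)-\mathscr H(d,4)&=\big((d-1)^2-q\big)\big(q^2-(d-2)q+(d-1)^2\big),\\
\mathscr B(d)-\mathscr V(d,4)&=\big(\tfrac12(d-2)(q-1-d)-1\big)(q^2+q+1)-(d-2)q+1,\\
\theta_q(4)-\mathscr B(d)&=cq^3+(c+1)q^2.
\end{align*}
The first difference is positive for $\sqrt q+1<d\le q$, and no nonsingular Frobenius nonclassical hypersurface has degree $2\le d<\sqrt q+1$ \cite[Theorem 1.5]{ADL}. The second difference is positive for $3\le d\le q-2$ and $q\ge8$. If $d\in\{q-1,q\}$ and $q\ge13$, then Theorem \ref{main2} gives $\theta_q(4)-M_q(d,4)\ge\frac52q^3$, which exceeds the third difference. Thus, for $q\ge13$, our bounds are smaller than $\mathscr B(d)$ whenever $3\le d\le q$ and $d\ne\sqrt q+1$.

For $d$ proportional to $q$, the gain is in the leading term. If $d\sim\delta q$ with $0<\delta<1$, then
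$$\mathscr B(d)\sim\delta q^4,\qquad\mathscr H(d,4)\sim(\delta-\delta^2+\delta^3-\delta^4)q^4,\qquad\mathscr V(d,4)\sim\tfrac12\delta(1+\delta)q^4.$$
\end{remark}

\begin{remark}
Question \ref{ques} remains open for most degrees. In particular, we have not decided whether Theorem \ref{main1}(c) extends to $s=3$ for threefolds. Our results suggest that every nonsingular hypersurface of degree $d\le q$ may satisfy
$$|U(\X)|\ge\frac{q^{m+1}-(d-1)^{m+1}}{q+d-1}.$$
Theorem \ref{main1} proves this for $d\le q/3+1$. Theorem \ref{main2} proves it up to a factor $1+o(1)$ when $m$ is fixed and $q-d=o(q)$. We do not have a proof for the whole range.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADL} S. Asgarli, L. Duan and K.-W. Lai, \emph{Frobenius nonclassical hypersurfaces}, arXiv:2207.11981.

\bibitem{AV} Y. Aubry and J. F. Voloch, \emph{Rational points on smooth surfaces in $\PP^3$ over finite fields}, arXiv:2605.09166.

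\bibitem{BS} B. Bhatt and A. K. Singh, \emph{The $F$-pure threshold of a Calabi--Yau hypersurface}, Math. Ann. \textbf{362} (2015), 551--567.

\bibitem{Da} M. Datta, \emph{Maximum number of $\Fq$-rational points on nonsingular threefolds in $\PP^4$}, arXiv:1812.09728.

\bibitem{FS} W. de Paula Ferreira and P. Speziali, \emph{Optimal plane curves of degree $q-1$ over a finite field}, arXiv:2211.14288.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{HV} A. Hefez and J. F. Voloch, \emph{Frobenius non classical curves}, Arch. Math. \textbf{54} (1990), 263--273.

\bibitem{ELE} M. Homma and S. J. Kim, \emph{An elementary bound for the number of points of a hypersurface over a finite field}, Finite Fields Appl. \textbf{20} (2013), 76--83.

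\bibitem{HK} M. Homma and S. J. Kim, \emph{Number of points of a nonsingular hypersurface in an odd-dimensional projective space}, Finite Fields Appl. \textbf{48} (2017), 395--419.

\bibitem{KLP} T. Kasami, S. Lin and W. W. Peterson, \emph{New generalizations of the Reed--Muller codes, Part I: Primitive codes}, IEEE Trans. Inform. Theory \textbf{14} (1968), 189--199.

\bibitem{RVZ} F. Rodr\'iguez Villegas, J. F. Voloch and D. Zagier, \emph{Constructions of plane curves with many points}, Acta Arith. \textbf{99} (2001), 85--96.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{SW} T. Sz\H{o}nyi and Zs. Weiner, \emph{Stability of $k$ mod $p$ multisets and small weight codewords in the code generated by the lines of $\mathrm{PG}(2,q)$}, J. Combin. Theory Ser. A \textbf{157} (2018), 321--333.

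\bibitem{Ti} A. L. Tironi, \emph{On a Homma--Kim conjecture for nonsingular hypersurfaces}, arXiv:2003.02951.

\bibitem{V} J. F. Voloch, \emph{Surfaces in $\PP^3$ over finite fields}, in: Topics in Algebraic and Noncommutative Geometry, Contemp. Math. \textbf{324}, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
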